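\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{indentfirst}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\DeclareMathOperator{\rk}{rk}
\newcommand{\KL}{Kazhdan-Lusztig\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large \bf Short proofs for the Kazhdan-Lusztig polynomials\\[3pt] of uniform matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $U_{m,d}$ be the uniform matroid of rank $d$ and corank $m$. Gao, Lu, Xie, Yang, and Zhang [{\it Adv. in Appl. Math. 2021}] used computer algebra to obtain explicit formulas for its \KL polynomial and its $Z$-polynomial, and to show that both are real-rooted when $m\leq 15$. The bound on $m$ was recently removed by Zhang and by Xie and Zhang. We give short, self-contained proofs of all these statements, for every $m$ and $d$, with no machine computation. The positive formula for the \KL coefficients comes from one application of Pascal's rule. The real-rootedness of the \KL polynomial comes from a three-term recurrence, which appears once the coefficients are continued to negative indices.
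\end{abstract}

\emph{AMS Classification 2020:} 05B35, 05A15, 26C10

\section{Introduction}

This paper has two aims: to derive the known formulas for the \KL polynomials and the $Z$-polynomials of uniform matroids by a short hand calculation, and to prove in an elementary way that these polynomials are real-rooted. We begin with the definitions and the earlier work.

For a loopless matroid $M$, write $L(M)$ for its lattice of flats and $\chi_M(t)$ for its characteristic polynomial. For $F\in L(M)$, write $M_F$ for the localization and $M^F$ for the contraction at $F$. The \KL polynomials $P_M(t)$ of Elias, Proudfoot, and Wakefield \cite{EPW} are determined by three conditions:
\begin{itemize}
\item $P_M(t)=1$ when $\rk M=0$;
\item $\deg P_M(t)<\frac12\rk M$ when $\rk M>0$;
\item $t^{\rk M}P_M(t^{-1})=\sum_{F\in L(M)}\chi_{M_F}(t)P_{M^F}(t)$.
\end{itemize}

Let $m$ and $d$ be positive integers, put $n=m+d$, and let $U_{m,d}$ be the uniform matroid of rank $d$ on $n$ elements. We write $c_{m,d}^i$ for the coefficient of $t^i$ in $P_{U_{m,d}}(t)$. Proudfoot, Wakefield, and Young \cite{PWY} found these numbers for $m=1$. Gedeon, Proudfoot, and Young \cite{GPYeq} found them for all $m$ as dimensions of representations of the symmetric group. In the form recorded in \cite[Theorem 1.2]{GLXYZ}, their result reads as follows.

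\begin{thm}\label{thm-gpy}
For $1\leq i<d/2$, with $e=n-i-h$,
\begin{align}\label{eq-gpy}
c_{m,d}^i=\sum_{h=1}^{\min(m,d-2i)}
\frac{(e-i-h+1)\,n!}{e(e+1)(i+h)(i+h-1)(e-i)!\,(h-1)!\,i!\,(i-1)!}.
\end{align}
\end{thm}

Gao, Lu, Xie, Yang, and Zhang \cite[Theorems 1.3 and 1.4]{GLXYZ} discovered two more formulas.

\begin{thm}\label{thm-alt}
For $0\leq i<d/2$,
\begin{align}\label{eq-alt}
c_{m,d}^i=\binom{n}{i}\sum_{h=1}^{m}\frac{(-1)^{h+1}h}{n-h-i}\binom{n-h-i}{d-2i-h}\binom{m+i}{m-h}.
\end{align}
\end{thm}

\begin{thm}\label{thm-pos}
For $0\leq i<d/2$,
\begin{align}\label{eq-pos}
c_{m,d}^i=\frac{1}{d-i}\binom{n}{i}\sum_{h=0}^{m-1}\binom{d-i+h}{h+i+1}\binom{i-1+h}{h}.
\end{align}
\end{thm}

They substituted \eqref{eq-alt} into the defining recursion, reduced the resulting triple sum, and finished with Zeilberger's algorithm, which they also used to pass to \eqref{eq-pos}. Other descriptions of $c_{m,d}^i$ were later given by Lee, Nasr, and Radcliffe \cite{LNR}, through skew tableaux, and by Gao and Xie \cite{GX}, through inverse \KL polynomials. We prove \eqref{eq-pos} directly. It is enough to check that it leads to a palindromic $Z$-polynomial, and Pascal's rule makes this symmetry visible.

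The central result on the zeros is the following.

\begin{thm}\label{thm-proot}
For all $m,d\geq1$, every zero of $P_{U_{m,d}}(t)$ is real and negative.
\end{thm}

Gedeon, Proudfoot, and Young \cite{GPYsurvey} proved the case $m=1$ and conjectured the same for all matroids; Cheng and Liu \cite{CL} have disproved the general conjecture. The cases $2\leq m\leq15$ are \cite[Theorem 1.5]{GLXYZ}, and rest on machine computations of Hurwitz determinants. Zhang \cite{Zhang} recently proved Theorem \ref{thm-proot} in full, as part of a stronger theorem on sparse paving matroids. He starts from \eqref{eq-pos} and determines signs at the zeros of $P_{U_{2,d-2}}(t)$. This takes a partial fraction expansion, two comparisons of residues, a series of estimates for $d\geq17$, and exact computations for $5\leq d\leq16$.

Our proof needs no estimates and treats all $m$ and $d$ at once. Up to factorials in the coefficients, $P_{U_{m,d}}(-x)$ is the $(m-1)$-st derivative of a polynomial $Y_d(x)$ satisfying
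\[
Y_{d+1}(x)=(m+d)Y_d(x)-xY_{d-1}(x).
\]
Sturm's argument gives $Y_d$ enough positive zeros, and Rolle's theorem shows that the derivatives keep that many.

We also treat the $Z$-polynomial, which Proudfoot, Xu, and Young \cite{PXY} defined by
\[
Z_M(t)=\sum_{F\in L(M)}t^{\rk M_F}P_{M^F}(t).
\]
Let $z_{m,d}^i$ be the coefficient of $t^i$ in $Z_{U_{m,d}}(t)$. The next formula is \cite[Theorem 1.6]{GLXYZ}, where it is again proved with Zeilberger's algorithm.

\begin{thm}\label{thm-z}
For $0\leq i\leq d$,
\begin{align}\label{eq-z}
z_{m,d}^i=\frac{\binom{n}{i+m}\binom{n}{i}}{\binom{n}{m}}
\sum_{h=0}^{m-1}\frac{i(h-m+1)+m}{(h+1)m}\binom{i-1+h}{h}\binom{d-i+h}{h}.
\end{align}
\end{thm}

\begin{thm}\label{thm-zroot}
For all $m,d\geq1$, every zero of $Z_{U_{m,d}}(t)$ is real and negative.
\end{thm}

For $m=1$ this concerns the Narayana polynomials \cite{PXY}, and for $2\leq m\leq15$ it is \cite[Theorem 1.7]{GLXYZ}. Xie and Zhang \cite{XZ} proved it for all $m$, and indeed for all sparse paving matroids. They start from an earlier formula for the $\gamma$-polynomial, write it as a polynomial in $t\frac{d}{dt}$ applied to a transformed Jacobi polynomial, and evaluate the first polynomial at negative integers. Our proof uses the same device, but applies it to $Z_{U_{m,d}}(t)$ itself, so that neither $\gamma$-polynomials nor Jacobi polynomials are needed. We do not reprove the results of \cite{XZ,Zhang} on sparse paving matroids, simple zeros, or interlacing.

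Section \ref{sec-kl} contains the proofs of Theorems \ref{thm-pos}, \ref{thm-alt}, \ref{thm-proot}, and \ref{thm-gpy}, in this order. Theorems \ref{thm-alt} and \ref{thm-gpy} are not used elsewhere. Section \ref{sec-z} contains the proofs of Theorems \ref{thm-z} and \ref{thm-zroot}. None of the proofs quotes a result from the papers above. We use the convention that $\binom{x}{k}=x(x-1)\cdots(x-k+1)/k!$ for $k\geq0$ and $\binom xk=0$ for $k<0$.

\section{The \KL polynomials}\label{sec-kl}

In this section we prove two identities for the sum in \eqref{eq-pos}, and deduce from them the three formulas and the real-rootedness.

\subsection{Polynomial coefficients}

For integers $a\geq1$ and $b\geq0$, set
\[
s_h(a,b)=\frac1a\binom{a+h}{b+h+1}\binom{b+h-1}{h},\qquad A_m(a,b)=\sum_{h=0}^{m-1}s_h(a,b),
\]
and let $A_0=0$. Then \eqref{eq-pos} says that $c_{m,d}^i=\binom ni A_m(d-i,i)$. For $m\geq 1$ we have $A_m(a,0)=1$, and $A_m(a,b)$ is positive for $b<a$ and zero for $b\geq a$.

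\begin{lem}\label{lem-key}
For $m\geq1$ and $1\leq b\leq a$, let
\[
w_m(a,b)=\frac{(a+m)!}{a(m+b)\,(m-1)!\,(b-1)!\,(a-b)!}.
\]
Then
\begin{align}
(m+b-1)\bigl(A_m(a,b)+A_m(a,b-1)\bigr)&=w_m(a,b),\label{eq-row}\\
(a+1)\bigl(A_m(a+1,b)-A_m(a,b)\bigr)&=w_m(a,b).\label{eq-col}
\end{align}
\end{lem}

\begin{proof}
We use induction on $m$. For $m=1$ both identities follow at once from $A_1(a,b)=\frac1a\binom{a}{b+1}$ and $w_1(a,b)=\frac ba\binom{a+1}{b+1}$. For the inductive step, put $v=w_m(a,b)/m$. Cancelling factorials gives
\begin{align*}
s_m(a,b)&=\frac{a-b}{m+b+1}\,v, & s_m(a+1,b)&=\frac{a(a+m+1)}{(a+1)(m+b+1)}\,v,\\
s_m(a,b-1)&=\frac{b-1}{m+b-1}\,v, & w_{m+1}(a,b)&=\frac{(m+b)(a+m+1)}{m+b+1}\,v.
\end{align*}
Since $A_{m+1}=A_m+s_m$, the two identities for $m+1$ reduce to
\begin{align*}
\frac{m}{m+b-1}+\frac{b-1}{m+b-1}+\frac{a-b}{m+b+1}&=\frac{a+m+1}{m+b+1},\\
m+\frac{a(a+m+1)-(a+1)(a-b)}{m+b+1}&=\frac{(m+b)(a+m+1)}{m+b+1},
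\end{align*}
both of which hold.
\end{proof}

Proudfoot, Xu, and Young \cite{PXY} observed that $Z_M(t)$ is palindromic, and that this fact can be used to compute $P_M(t)$. Here is their short argument. If $\chi_{[F,G]}$ is the characteristic polynomial of the interval $[F,G]$ of $L(M)$, then $\sum_{F\leq G}\chi_{[F,G]}(t)=t^{\rk M_G}$ for each flat $G$, by M\"obius inversion. Hence
\begin{align}\label{eq-pal}
t^{\rk M}Z_M(t^{-1})=\sum_{F}t^{\rk M^F}P_{M^F}(t^{-1})=\sum_G\sum_{F\leq G}\chi_{[F,G]}(t)P_{M^G}(t)=Z_M(t).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm-pos}]
The proper flats of $U_{m,d}$ are the subsets of size $k<d$, and contracting one of them gives $U_{m,d-k}$. Therefore
\[
Z_{U_{m,d}}(t)=t^d+\sum_{k=0}^{d-1}\binom nk t^kP_{U_{m,d-k}}(t).
\]
Fix $m$. Let $\widetilde P_d(t)=\sum_{0\leq i<d/2}\binom{m+d}{i}A_m(d-i,i)t^i$, and let $\widetilde Z_d(t)$ be the right hand side above with each $P_{U_{m,d-k}}$ replaced by $\widetilde P_{d-k}$.

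The coefficients of $t^0$ and $t^d$ in $\widetilde Z_d$ are $1$. Now let $a+b=d$ with $a,b\geq1$. Collecting the terms with $k=b-j$, and then using Pascal's rule and \eqref{eq-row}, we find
\begin{align}
[t^b]\widetilde Z_d(t)&=\binom nb\sum_{j\geq0}\binom bjA_m(a,j)\notag\\
&=\binom nb\sum_{j\geq0}\binom{b-1}{j}\bigl(A_m(a,j)+A_m(a,j+1)\bigr)\notag\\
&=\frac{n!}{(m-1)!\,a!\,b!}\sum_{j\geq0}\frac{\binom{a-1}{j}\binom{b-1}{j}}{(m+j)(m+j+1)}.\label{eq-sym}
\end{align}
This is symmetric in $a$ and $b$, so $t^d\widetilde Z_d(t^{-1})=\widetilde Z_d(t)$.

By induction on $d$, we may assume that $\widetilde P_k=P_{U_{m,k}}$ for $1\leq k<d$. Then $\widetilde P_d-P_{U_{m,d}}=\widetilde Z_d-Z_{U_{m,d}}$. The left side has degree less than $d/2$, while by \eqref{eq-pal} the right side has equal coefficients at $t^i$ and $t^{d-i}$. Both sides are therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-alt}]
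For $a\geq1$ and $b\geq0$, define
\[
A_m^*(a,b)=\frac1a\sum_{h=1}^m(-1)^{h+1}h\,v_h,\qquad v_h=\binom{a}{b+h}\binom{a+m-h-1}{m-h}.
\]
The sum in \eqref{eq-alt} agrees with $A_m^*(d-i,i)$ term by term, so we must show that $A_m^*=A_m$. Both vanish when $m=0$ or $b\geq a$. Let $m\geq 1$ and $0\leq b<a$, and put $T_h=(b+h)(a+m-h)v_h$, with $T_{m+1}=0$. For $1\leq h\leq m$ we have $T_{h+1}=(a-b-h)(m-h)v_h$, and so $T_h+T_{h+1}=a(m+b)v_h$. Thus
\begin{align*}
A_m^*(a,b)+A_{m-1}^*(a,b+1)&=\frac1a\sum_{h=1}^m(-1)^{h+1}v_h=\frac{T_1}{a^2(m+b)}\\
&=\frac{(a+m-1)!}{a(m+b)\,(m-1)!\,b!\,(a-b-1)!}.
\end{align*}
By \eqref{eq-row},
\begin{align*}
A_m(a,b)+A_{m-1}(a,b+1)&=\frac{w_m(a,b+1)}{m+b}-s_{m-1}(a,b+1)\\
&=\frac{w_m(a,b+1)}{m+b}\left(1-\frac{a-b-1}{a+m}\right),
\end{align*}
which is the same number. Induction on $m$ finishes the proof.
\end{proof}

\subsection{Real zeros}

As in \cite{GPYsurvey,GLXYZ}, factorials in the coefficients are handled by a classical theorem of Laguerre; see \cite{CC95}. We include a proof of the case we need.

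\begin{lem}[Laguerre]\label{lem-laguerre}
Suppose that $p(t)=\sum_{i=0}^rp_it^i$ has positive coefficients and only negative zeros. Let $\alpha>0$, and let $k\geq0$ be an integer. Then $\sum_{i=0}^r\gamma_ip_it^i$ has only negative zeros for each of the choices
\[
\gamma_i=i+\alpha,\qquad \gamma_i=r-i+\alpha,\qquad \gamma_i=\frac1{(i+k)!},\qquad \gamma_i=\frac{1}{(r-i+k)!}.
\]
\end{lem}

\begin{proof}
The first choice gives $\alpha p+tp'$. Rolle's theorem, applied to $|t|^\alpha p(t)$ on $(-\infty,0]$, shows that this polynomial has $r$ negative zeros, counted with multiplicity. The third choice follows from the first by rescaling $t$ and passing to the limit, since
\[
\frac1{(i+k)!}=\lim_{N\to\infty}\frac{(i+k+1)(i+k+2)\cdots(i+k+N)}{N!\,N^{i+k}}
\]
and the limiting polynomial has positive coefficients. The other two choices follow by reversing the order of the coefficients.
\end{proof}

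Fix $m\geq1$. By Lemma \ref{lem-key}, the left hand sides of \eqref{eq-row} and \eqref{eq-col} are equal, that is,
\begin{align}\label{eq-three}
(a+1)A_m(a+1,b)=(a+b+m)A_m(a,b)+(m+b-1)A_m(a,b-1).
\end{align}
We now continue $A_m$ to negative $b$ by setting
\[
A_m(a,b)=(-1)^b\qquad(b\leq0).
\]
For $b\leq0$ both left hand sides then vanish, so \eqref{eq-three} holds for all $a\geq1$ and all integers $b\leq a$. Its last term disappears at $b=1-m$, and this tells us where to stop. For $d\geq1$, define
\[
Y_d(x)=\sum_{1-m\leq i<d/2}(-1)^i(d-i)!\,A_m(d-i,i)\,\frac{x^{i+m-1}}{(i+m-1)!}.
\]
The terms with $i\leq0$ have positive coefficients, so
\begin{align}\label{eq-init}
Y_d(0),\ Y_d'(0),\ \ldots,\ Y_d^{(m-1)}(0)\quad\text{are positive.}
\end{align}
Multiplying \eqref{eq-three} by $a!$ and taking $(a,b)=(d-i,i)$ for $1-m\leq i\leq d/2$, we obtain, coefficient by coefficient,
\begin{align}\label{eq-lommel}
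Y_{d+1}(x)=(m+d)Y_d(x)-xY_{d-1}(x)\qquad(d\geq2).
\end{align}
This is the recurrence of the Lommel polynomials \cite[Section 9.7]{Watson}, with different initial values when $m>1$. We apply Sturm's classical argument to it.

\begin{proof}[Proof of Theorem \ref{thm-proot}]
Let $r=\lfloor(d-1)/2\rfloor$. If $r=0$ the polynomial is $1$, so assume that $r\geq1$.

We first show that $Y_d$ has at least $r$ distinct positive zeros. For $x\geq0$, let $V(x)$ be the number of sign changes in $Y_1(x),\ldots,Y_d(x)$. By \eqref{eq-init}, $V(0)=0$. The leading coefficient of $Y_k$ has sign $(-1)^{\lfloor(k-1)/2\rfloor}$, so $V(x)=r$ for large $x$. Since $Y_1$ has positive coefficients, it has no positive zero. By \eqref{eq-lommel}, two consecutive terms cannot vanish at the same $x>0$, since $Y_1$ would then vanish there too. Moreover, if $Y_k(x)=0$ with $1<k<d$, then $Y_{k-1}(x)$ and $Y_{k+1}(x)$ have opposite signs. Hence $V$ changes only at zeros of $Y_d$, and by at most one across each of them. This proves the claim.

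Next, let $y$ be a real polynomial with $y(0)>0$, $y'(0)>0$, and at least $r$ distinct positive zeros. Then $y$ has a local maximum between $0$ and its first positive zero, and Rolle's theorem gives $r-1$ further positive zeros of $y'$. So $y'$ also has at least $r$ distinct positive zeros. By \eqref{eq-init} we may apply this to $Y_d,Y_d',\ldots,Y_d^{(m-2)}$ in turn. It follows that
\[
Y_d^{(m-1)}(-t)=\sum_{i=0}^r\frac{(d-i)!}{i!}A_m(d-i,i)\,t^i
\]
has $r$ negative zeros, which are all of its zeros.

By Theorem \ref{thm-pos}, multiplying the coefficient of $t^i$ by $\frac{n!}{(d-i)!\,(n-i)!}$ turns this polynomial into $P_{U_{m,d}}(t)$. Two applications of Lemma \ref{lem-laguerre} finish the proof.
\end{proof}

For example, when $m=2$, the polynomials $Y_1,\ldots,Y_5$ are
\[
2+x,\quad 6+2x,\quad 24+6x-x^2,\quad 120+24x-7x^2,\quad 720+120x-48x^2+x^3.
\]
Here $Y_5'(-t)=120+96t+3t^2$, and the last step gives $P_{U_{2,5}}(t)=1+28t+21t^2$.

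\begin{rem}
The method of \cite{GLXYZ} cannot reach all $m$. It requires $\sum_{i=0}^d\binom di\gamma_it^i$ to be real-rooted, where $\gamma_0=1$ and
\[
\gamma_i=\frac{(i+m)!}{m!\,(i-1)!}\sum_{h=0}^{m-1}\frac{\binom{d-i+h}{h}}{(i+h)(i+h+1)}\qquad(1\leq i\leq d).
\]
For $d=3$ we have $\gamma_1=\binom{m+1}2$, $\gamma_2=O(m^2\log m)$, and $\gamma_3=\binom{m+2}3$. So Newton's inequality $\gamma_2^2\geq\gamma_1\gamma_3$ fails for large $m$, and \cite[Conjecture 2.4]{GLXYZ} is false.
\end{rem}

\subsection{Gedeon, Proudfoot and Young's formula}

Formula \eqref{eq-gpy} arises by telescoping $A_m(a,i)$ along a line on which $m+a$ is constant. The cancellation at the end of the proof is taken from \cite{GLXYZ}.

\begin{proof}[Proof of Theorem \ref{thm-gpy}]
Let $1\leq h\leq m$ and $e=n-i-h$, so that $e>i$. By \eqref{eq-col},
\begin{align*}
A_h(e,i)-A_{h-1}(e+1,i)&=s_{h-1}(e+1,i)-\frac{w_h(e,i)}{e+1}\\
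&=\frac{w_h(e,i)}{e+1}\left(\frac{e}{i+h-1}-1\right).
\end{align*}
Multiplied by $\binom ni=\frac{n!}{i!\,(e+h)!}$, this is the summand in \eqref{eq-gpy}. The sum over $1\leq h\leq m$ therefore telescopes to $\binom niA_m(d-i,i)=c_{m,d}^i$. If $m>d-2i$, then the involution $h\mapsto n-2i+1-h$ preserves the range $d-2i<h\leq m$ and reverses the sign of the summand. Hence this range contributes zero.
\end{proof}

\section{The \texorpdfstring{$Z$}{Z}-polynomials}\label{sec-z}

The proof of Theorem \ref{thm-pos} has already shown that $z_{m,d}^b$ is given by \eqref{eq-sym} for $0<b<d$. In this section we rewrite that expression in terms of the polynomial
\[
B(x)=\sum_{h=0}^{m-1}(m-h)\binom{x+h-1}{h}\binom{d-x+h-1}{h},
\]
and then locate the zeros of $B$.

\subsection{Polynomial coefficients}

\begin{lem}\label{lem-z}
For $0\leq b\leq d$ and $a=d-b$,
\begin{align}\label{eq-zB}
z_{m,d}^b=\frac{(m-1)!\,n!}{(a+m)!\,(b+m)!}\binom db B(b).
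\end{align}
\end{lem}

\begin{proof}
Since $B(0)=B(d)=m$, we may assume that $a,b\geq1$. Put
\[
u_j=\binom{a-1}j\binom{b-1}j,\qquad \tau_h=\binom{a+h-1}h\binom{b+h-1}h,\qquad \pi_k=\sum_{j\geq0}\frac{u_j}{k+j}.
\]
The sum in \eqref{eq-sym} is $\pi_m-\pi_{m+1}$. For $k\geq0$, divide the identity $j^2u_j=(a-j)(b-j)u_{j-1}$ by $k+j$ and sum over $j\geq1$. We have
\[
\frac{j^2}{k+j}=j-k+\frac{k^2}{k+j},\qquad \frac{(a-j)(b-j)}{k+j}=j-k-d+\frac{(a+k)(b+k)}{k+j},
\]
and so, by the Chu-Vandermonde identity,
\[
(a+k)(b+k)\pi_{k+1}-k^2\pi_k=(d-1)\sum_{j\geq0}u_j=\frac{(d-1)!}{(a-1)!\,(b-1)!}=:C,
\]
where $k^2\pi_k$ means $0$ when $k=0$. Let $S=\tau_0+\cdots+\tau_{m-1}$. Using $(k+1)^2\tau_{k+1}=(a+k)(b+k)\tau_k$ and telescoping, we get
\begin{gather*}
m^2\tau_m\pi_m=CS,\qquad (a+m)(b+m)\tau_m\pi_{m+1}=C(S+\tau_m),\\
m^2\tau_m=\sum_{h=0}^{m-1}(ab+dh)\tau_h.
\end{gather*}
Consequently
\[
m^2(a+m)(b+m)\tau_m\,(\pi_m-\pi_{m+1})=C\bigl((ab+dm)S-m^2\tau_m\bigr)=Cd\,B(b).
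\]
That is, $\pi_m-\pi_{m+1}=\dfrac{d!\,((m-1)!)^2}{(a+m)!\,(b+m)!}B(b)$, and \eqref{eq-zB} follows from \eqref{eq-sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-z}]
Write $\binom{d-i+h-1}{h}=\binom{d-i+h}{h}-\binom{d-i+h-1}{h-1}$ in $B(i)$ and sum by parts:
\begin{align*}
B(i)&=\sum_{h=0}^{m-1}\binom{d-i+h}{h}\left((m-h)\binom{i+h-1}{h}-(m-h-1)\binom{i+h}{h+1}\right)\\
&=\sum_{h=0}^{m-1}\frac{i(h-m+1)+m}{h+1}\binom{i-1+h}{h}\binom{d-i+h}{h}.
\end{align*}
So the sum in \eqref{eq-z} is $B(i)/m$, and \eqref{eq-z} is the same as \eqref{eq-zB}.
\end{proof}

\subsection{Real zeros}

The following evaluation is analogous to the one that Xie and Zhang \cite[Section 3.2]{XZ} carry out for the $\gamma$-polynomial.

\begin{proof}[Proof of Theorem \ref{thm-zroot}]
For integers $0\leq k\leq m$, the Chu-Vandermonde identity gives
\begin{align*}
B(-k)&=\sum_{h=0}^k(m-h)\binom kh\binom{-d-k}{h}=m\binom{-d}{k}-k\binom{-d-1}{k}\\
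&=(-1)^k\binom{d+k-1}{k}\left(m-k-\frac{k^2}{d}\right).
\end{align*}
The last factor is strictly decreasing in $k$. Hence $B$ changes sign on each of the $m$ intervals $(-k-1,-k)$, $0\leq k<m$, except possibly on one of them, or on two adjacent ones whose common endpoint is a zero of $B$. In either case $B$ has at least $m-1$ distinct negative zeros $-\alpha_1,\ldots,-\alpha_{m-1}$. Since $B(x)=B(d-x)$, $\deg B\leq2m-2$, and $B(0)>0$, there is a constant $\kappa>0$ with
\[
B(x)=\kappa\prod_{j=1}^{m-1}(x+\alpha_j)(d-x+\alpha_j).
\]
By \eqref{eq-zB}, up to a positive constant, $Z_{U_{m,d}}(t)$ is obtained from $(1+t)^d$ by multiplying the coefficient of $t^i$ by the factors $i+\alpha_j$ and $d-i+\alpha_j$, and by $1/(i+m)!$ and $1/(d-i+m)!$. Lemma \ref{lem-laguerre} applies to each of these steps.
\end{proof}

\begin{rem}
The proof shows that $\sum_{i=0}^d\binom diB(i)t^i$ has only negative zeros. By a criterion of Craven and Csordas \cite{CC83}, this implies that multiplying the coefficient of $t^i$ by $B(i)/m$ preserves real-rootedness in degrees at most $d$. This confirms \cite[Conjecture 3.3]{GLXYZ}.
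\end{rem}

\end{document}
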